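\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all]{xy}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}


\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Presentations of $B(d,d,n)$ without mutation]{Presentations of the complex braid group $B(d,d,n)$ without mutation}
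\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedele and Marsh attached a presentation of the complex reflection group $G(d,d,n)$, and one of its braid group, to every tagged triangulation of a disk with a cone point of degree $d$. We give a short proof of their theorems which treats each triangulation directly. Deleting one edge from the dual graph leaves a tree, which accounts for the classical braid group, and the remaining relations are exactly what is needed to put the edge back. The same argument identifies the generators with half-twists in an orbifold braid group, and with reflections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to give a short proof of the presentations of the complex reflection group $G(d,d,n)$ and of its braid group $B(d,d,n)$ found by Fedele and Marsh~\cite{FM24}. There is one such presentation for each tagged triangulation of a disk with $n$ marked points on the boundary and a cone point of degree $d$. We prove all four main theorems of~\cite{FM24}, including the descriptions of the generators as braids and as reflections. Throughout, $d,n\geq 2$.

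Presentations of this kind go back to Barot and Marsh~\cite{BM15} for Weyl groups, and to Grant and Marsh~\cite{GM17} and Qiu and Zhou~\cite{QZ20} for braid groups; see also~\cite{QZ25}. The proof in~\cite{FM24} starts from the presentation of Brou\'e, Malle and Rouquier~\cite{BMR98} and transports it along flips. This requires a mutation rule for decorated quivers, eleven lemmas checking the relations for the various local flips, and a second pass through the flips to follow the braids. The sequel~\cite{FM26} also uses mutation, for $G(d,1,n)$ and related groups.

We work instead with a single triangulation. Its dual graph has one cycle, and deleting an edge $a$ of this cycle leaves a tree. The tree gives a homomorphism from the classical braid group to the presented group. So every arc in a disk around the tree determines an element of the presented group, and all classical identities between half-twists hold for these elements. It remains to see how the generator belonging to $a$ interacts with them. With one exception, each relation involving this generator says that it commutes or braids with the element belonging to a certain arc. The exception is the relation round the cycle, which expresses the order of the cone point.

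In the rest of Section~1 we state the results and list our sources. Section~\ref{s:orbifold} places $B(d,d,n)$ in an orbifold braid group. Section~\ref{s:groups} defines the presentations and interprets their relations. The main argument is in Section~\ref{s:main}, and Section~\ref{s:reflections} deduces the results on $G(d,d,n)$.

\subsection{Reflection groups and their braid groups.}

Let $\omega=e^{2\pi i/d}$, and let $\Gamma=G(d,1,n)$ be the group of monomial $n\times n$ matrices whose non-zero entries are powers of $\omega$. The matrices whose non-zero entries have product $1$ form the normal subgroup $G(d,d,n)$, of index $d$. Its reflections are the maps $s(i,j;c)$, for $i\neq j$ and $c\in\ZZ/d$, which send $\mathbf e_i\mapsto\omega^c\mathbf e_j$ and $\mathbf e_j\mapsto\omega^{-c}\mathbf e_i$ and fix the other standard basis vectors. The complement of their hyperplanes is
\[
V_0=\{z\in\CC^n : z_i^d\neq z_j^d\text{ for }i\neq j\},
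\]
and $B(d,d,n)=\pi_1(V_0/G(d,d,n))$. Let $\MO_d$ be the orbifold $\CC/C_d$. Its braid group $Z_n(\MO_d)$ is the orbifold fundamental group of the space of unordered $n$-tuples of distinct points of $\MO_d$.

We say that two elements $x,y$ of a group \emph{braid} if $xyx=yxy$. A sequence of elements satisfies \emph{Artin's relations} if consecutive terms braid and all other pairs commute. The Artin group $\AAA(B_n)$ has generators $s,t_2,\dots,t_n$, subject to Artin's relations for $t_2,\dots,t_n$ and
\[
st_2st_2=t_2st_2s,\qquad st_i=t_is\quad(i\geq3).
\]

\subsection{The results.}

The following four theorems are Theorems A--D of~\cite{FM24}. The first was proved by Allcock~\cite{All02} for $d=2$, and it also follows from work of Flechsig~\cite{Fle23a,Fle23b}.

\begin{mainthm}\label{thmA}
Let $N$ be the subgroup of $\AAA(B_n)/\ncl{s^d}$ generated by $st_2s^{-1},t_2,\dots,t_n$. There is a commutative diagram
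\[
\xymatrix@C=5em{
N\ar[r]^-{\varphi}_-{\cong}\ar@{^{(}->}[d]_-{\alpha} & B(d,d,n)\ar@{^{(}->}[d]^-{\beta}\\
\AAA(B_n)/\ncl{s^d}\ar[r]^-{\gamma}_-{\cong} & Z_n(\MO_d)
}
\]
in which $\varphi$ and $\gamma$ are isomorphisms, and $\alpha$ and $\beta$ are injective with images of index $d$.
\end{mainthm}

Let $X$ be a disk with a cone point of degree $d$, and let $M$ be a set of $n$ points on its boundary. A tagged triangulation $T$ of $(X,M)$ has a dual graph $D_T$ and a decorated quiver $Q_T$, whose vertices are the edges of $D_T$. These determine a group $G_{Q_T}$ with a generator $s_e$ for each edge $e$; see Definition~\ref{def:group}. Let $G'_{Q_T}$ be its quotient by the relations $s_e^2=1$.

\begin{mainthm}\label{thmB}
For every tagged triangulation $T$ of $(X,M)$, we have $G_{Q_T}\cong B(d,d,n)$ and $G'_{Q_T}\cong G(d,d,n)$.
\end{mainthm}

Each edge $e$ of $D_T$ gives a half-twist $\sigma_e\in Z_n(\MO_d)$. Let $B_T$ be the subgroup that they generate.

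\begin{mainthm}\label{thmC}
The assignment $s_e\mapsto\sigma_e$ defines an isomorphism $G_{Q_T}\to B_T$. Moreover, $B_T$ is the image of $\beta$, so it has index $d$ in $Z_n(\MO_d)$.
\end{mainthm}

\begin{mainthm}\label{thmD}
Number the vertices of $D_T$ from $1$ to $n$, and orient its edges so that its unique cycle is oriented. Choose an integer $c(e)$ for each edge, such that the sum of these integers round the cycle is coprime to $d$. Then there is an isomorphism $G'_{Q_T}\to G(d,d,n)$ sending $s_e$ to $s(i,j;c(e))$ for each edge $e$ from $i$ to $j$.
\end{mainthm}

\subsection{Sources of the method.}

The results that we assume are the four classical facts (F1)--(F4) in Section~\ref{ss:facts}. In particular, we do not use the presentations of $B(d,d,n)$ and $G(d,d,n)$ in~\cite{BMR98}, the connectedness of the flip graph, or the theorems of Bessis~\cite{Bes15} and Shi~\cite{Shi05}, all of which are used in~\cite{FM24}. The explicit isomorphisms attached to mutations in~\cite{FM24} are not needed, and we do not reprove them.

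Several of the ingredients are known, although we include their proofs. Lemma~\ref{lem:tree} is Sergiescu's theorem~\cite{Ser93} in the case of a tree; see~\cite{BV05} for graph presentations on other surfaces. The covering argument in Section~\ref{ss:beta} follows~\cite{All02} and~\cite[\S3]{BMR98}. The presentations in Lemma~\ref{lem:semidirect} are those of Corran and Picantin~\cite{CP11} and of Corran, Lee and Lee~\cite{CLL15}, and a version of Lemma~\ref{lem:words}(c) is in~\cite[\S2]{CP11}. The element $\rho$ in Lemma~\ref{lem:cycle} is the rotation used by Kent and Peifer~\cite{KP02}. Writing relations as commutation or braid relations between conjugates of generators is familiar from~\cite{QZ20}. Our contribution is the way these are combined in Section~\ref{s:main}, which makes mutation unnecessary.

\section{The inclusion of \texorpdfstring{$B(d,d,n)$}{B(d,d,n)} in \texorpdfstring{$Z_n(\MO_d)$}{Zn(Od)}: Proof of Theorem~\ref{thmA}}\label{s:orbifold}

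\subsection{Half-twists.}\label{ss:facts}

Let $P\subset\CC$ be finite. For a connected open set $U\subseteq\CC$, write $\Br(U)$ for the braid group of $U$ based at $P\cap U$. From now on, a \emph{disk} in $\CC$ is a connected, simply connected open set. An \emph{arc} is a simple path which joins two points of $P$ and otherwise avoids $P$. A \emph{chain} in $U$ is a sequence of arcs forming a simple path in $U$ through all of $P\cap U$.

Let $\sigma_e$ be the clockwise half-twist along an arc $e$. Products are composed from right to left, like mapping classes. (The opposite choice for one of these conventions would replace $\sigma_e$ by $\sigma_e^{-1}$ in Theorem~\ref{thmC}.)

Suppose that arcs $e$ and $f$ meet only in one common endpoint $p$. Their \emph{bypass} $e*f$ is the arc which joins their other endpoints, runs close to $e\cup f$, and passes $p$ in the angle swept out anticlockwise from $e$ to $f$.

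\begin{enumerate}[label=(F\arabic*)]
\item Half-twists along disjoint arcs commute. If $e$ and $f$ meet only in one common endpoint, then $\sigma_e$ and $\sigma_f$ braid, and
\[
\sigma_{e*f}=\sigma_e\sigma_f\sigma_e^{-1}=\sigma_f^{-1}\sigma_e\sigma_f.
\]
\item If $U$ is a disk, then the half-twists along any chain in $U$ generate $\Br(U)$, with Artin's relations as defining relations~\cite{Art47}.
\item Let $P\subset\CC^*$ have $n$ points. Regard $\Br(\CC^*)$ as the group of braids on $P\cup\{0\}$ whose permutation fixes $0$. If $g,c_2,\dots,c_n$ is a chain for $P\cup\{0\}$ starting at $0$, then $s\mapsto\sigma_g^2$, $t_i\mapsto\sigma_{c_i}$ defines an isomorphism $\AAA(B_n)\to\Br(\CC^*)$; see~\cite[Thm.~3.6]{BMR98} or~\cite{KP02}.
\item If $E$ is a hypersurface in a smooth connected complex variety $Y$, then $\pi_1(Y\setminus E)\to\pi_1(Y)$ is surjective, and its kernel is generated by the meridians of the components of $E$~\cite[Appendix~1]{BMR98}.
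\end{enumerate}

\subsection{Constructing \texorpdfstring{$\beta$ and $\gamma$}{beta and gamma}.}\label{ss:beta}

Fix any $P$ and any chain as in (F3), and identify $\AAA(B_n)$ with $\Br(\CC^*)$. Taking $d$th powers of the coordinates identifies the orbifold $V_0/\Gamma$ with the configuration space of $\MO_d$. Hence there is an exact sequence
\begin{equation}\label{eq:exact}
1\longrightarrow\pi_1(V_0)\longrightarrow Z_n(\MO_d)\overset{\mu}{\longrightarrow}\Gamma\longrightarrow1.
\end{equation}
A point of $V_0$ has distinct $d$th powers of coordinates, and so at most one zero coordinate. Thus $G(d,d,n)$ acts freely on $V_0$. The covering $V_0/G(d,d,n)\to V_0/\Gamma$ therefore induces an injection $\beta\colon B(d,d,n)\to Z_n(\MO_d)$ with image $\mu^{-1}(G(d,d,n))$, of index $d$.

\begin{proposition}\label{prop:gamma}
The natural map $\Br(\CC^*)\to Z_n(\MO_d)$ induces an isomorphism $\gamma\colon\AAA(B_n)/\ncl{s^d}\to Z_n(\MO_d)$. Under $\gamma$, the image of $\beta$ corresponds to the kernel of the map to $\ZZ/d$ given by $s\mapsto1$, $t_i\mapsto0$.
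\end{proposition}

\begin{proof}
Let $V_1\subset V_0$ be the complement of the coordinate hyperplanes. Then $\Gamma$ acts freely on $V_1$, and the quotient is the configuration space of $\CC^*$. So there is an exact sequence $1\to\pi_1(V_1)\to\AAA(B_n)\to\Gamma\to1$ which maps to~\eqref{eq:exact}. By (F4), the map $\AAA(B_n)\to Z_n(\MO_d)$ is surjective, with kernel generated by the meridians of the coordinate hyperplanes. The loop $s^d$ lifts to such a meridian, and $\Gamma$ permutes these hyperplanes transitively. Hence the kernel is $\ncl{s^d}$.

Let $U\subset\CC^*$ be a disk containing $c_2,\dots,c_n$, and lift the base point to $V_0$ using a branch of the $d$th root on $U$. For each arc $e$ in $U$, the matrix $\mu(\sigma_e)$ is then the permutation matrix exchanging the endpoints of $e$. The matrix $\mu(s)$ is diagonal, with $\omega^{\pm1}$ at the non-zero endpoint of $g$ and $1$ elsewhere. The second claim follows.
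\end{proof}

\subsection{Constructing \texorpdfstring{$\alpha$ and $\varphi$}{alpha and phi}.}

Let $L$ be the group with generators $u_m$ ($m\in\ZZ$) and $t_3,\dots,t_n$, and the following relations:
\begin{enumerate}[label=(L\arabic*)]
\item all of the products $u_mu_{m+1}$ are equal;
\item for each $m$, the sequence $u_m,t_3,\dots,t_n$ satisfies Artin's relations.
\end{enumerate}
Let $L_d$ be the quotient of $L$ by the relations $u_{m+d}=u_m$. By (L1), every $u_m$ is a word in $u_0$ and $u_1$.

\begin{lemma}\label{lem:semidirect}
Setting $u_m=s^mt_2s^{-m}$ gives decompositions
\[
\AAA(B_n)=L\rtimes\langle s\rangle,\qquad \AAA(B_n)/\ncl{s^d}=L_d\rtimes\langle s\mid s^d\rangle.
\]
\end{lemma}

\begin{proof}
The shift $u_m\mapsto u_{m+1}$, $t_i\mapsto t_i$ is an automorphism of $L$, and its $d$th power is trivial on $L_d$. Form the two semidirect products with $s$ acting by the shift, put $t_2=u_0$, and eliminate the other $u_m$. Then (L2) reduces to its instance $m=0$. Relation (L1) says that $s$ commutes with $u_0u_1=t_2st_2s^{-1}$, that is, $st_2st_2=t_2st_2s$. We are left with the presentations of the groups on the left.
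\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{lem:semidirect}, $N=L_d$ is the kernel of the map to $\ZZ/d$ in Proposition~\ref{prop:gamma}. Let $\alpha$ be its inclusion, and put $\varphi=\beta^{-1}\gamma\alpha$.
\end{proof}

\section{Groups from tagged triangulations}\label{s:groups}

\subsection{Graphs, quivers and relations.}

We identify the interior of $X$ with $\MO_d$, so that the cone point is $0\in\CC$. A tagged triangulation $T$ (see~\cite[\S7]{FST08}) has $n$ arcs, of which some number $r\geq2$ end at $0$. Either these have distinct endpoints in $M$, or $r=2$ and they differ only in their tags. In the second case we draw them side by side, in either order. The tags play no further part.

The graph $D_T$ has a vertex in each of the $n$ regions of $T$, and an edge crossing each arc of $T$. We take $P$ to be its vertex set. The regions touching $0$ give a cycle of length $r$ which encloses $0$ and no vertex. The rest of $X$ is a union of triangulated polygons, so the rest of $D_T$ consists of trees attached to the outside of the cycle. Let $a_1,\dots,a_r$ be the edges of the cycle in clockwise order, with subscripts read modulo $r$.

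\begin{defn}\label{def:group}
The group $G_{Q_T}$ has a generator $s_e$ for each edge $e$ of $D_T$, and the following relations.
\begin{enumerate}[label=(R\arabic*)]
\item $s_i$ and $s_j$ commute if $i$ and $j$ are disjoint.
\item $s_i$ and $s_j$ braid if $i$ and $j$ have exactly one common endpoint.
\item $s_is_js_ks_i=s_js_ks_is_j=s_ks_is_js_k$ if $i,j,k$ occur in this anticlockwise order at a vertex and no two of them form a cycle.
\item $w_1=w_2=\dots=w_r$, where $w_j=s_{a_j}s_{a_{j+1}}s_{a_{j+2}}\cdots$ has $d(r-1)$ factors.
\item $(s_ks_is_j)^2=(s_is_js_k)^2$ if $i$ and $j$ form a cycle and $k,i,j$ occur in this anticlockwise order at a vertex.
\item $s_is_js_ks_ls_is_j=s_ls_is_js_ks_ls_i$ if $i$ and $k$ form a cycle, with $i,j,k$ in anticlockwise order at one of its vertices and $k,l,i$ in anticlockwise order at the other.
\end{enumerate}
Let $H_T$ be the group defined by the same generators and all of these relations except (R4).
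\end{defn}

\begin{remark}
This is the definition in~\cite[\S3.1]{FM24}, read on the dual graph. Indeed, two edges of $D_T$ are joined by an arrow of $Q_T$ when they have exactly one common endpoint. The arrows run anticlockwise inside the triangles of $T$, and hence clockwise round $0$. If $r\geq3$, the cycle round $0$ is labelled $d$, and the unlabelled oriented $3$-cycles are the triples in (R3). If $r=2$, then $a_1$ and $a_2$ are joined by an unoriented edge labelled $d$, and each of their neighbours carries a double edge.

Thus (R1)--(R3) are the relations (1)--(3) of~\cite{FM24}, and (R4) is (4) or (5) according as $r=2$ or $r\geq3$. Relation (R5) is (6). It is pictured in~\cite[\S3.1]{FM24} for two orientations of the arrows, but is used at every double edge in~\cite[\S3.3]{FM24}, as it is here. Finally, (R6) is (7), whose two equations are exchanged by swapping $(i,j)$ with $(k,l)$.
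\end{remark}

\subsection{Geometric meaning of the relations.}

\begin{lemma}\label{lem:words}
Let $i,j,k,l$ be elements of a group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $j$ braids with $i$ and $k$. Then $jkij=kijk$ if and only if $k$ commutes with $iji^{-1}$.
\item Suppose that $i$ braids with $j$ and $l$, and that $jl=lj$. Then $ijklij=lijkli$ if and only if $i$ commutes with $l^{-1}jkj^{-1}l$.
\item Suppose that $k$ braids with $i$ and $j$. Define $v_m$ for $m\in\ZZ$ by $v_0=i$ and $v_mv_{m+1}=ij$. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(kij)^2=(ijk)^2$;
\item $j$ braids with $kik^{-1}$;
\item $k$ braids with every $v_m$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $y=iji^{-1}=j^{-1}ij$, so that $ij=jy$. The two sides of the relation are $kj\cdot ky$ and $kj\cdot yk$.

(b) Put $y=l^{-1}jkj^{-1}l$, so that $jkl=lyj$. The two sides are $il\cdot yi\cdot ji$ and $il\cdot iy\cdot ji$.

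(c) Put $z=ij=v_{m-1}v_m=v_mv_{m+1}$. If $k$ braids with $v_m$, then
\begin{align*}
zkzk&=v_{m-1}kv_m\cdot kv_{m+1}k,\\
v_{m-1}kzkv_{m+1}&=v_{m-1}kv_m\cdot v_{m+1}kv_{m+1}=v_{m-1}kv_{m-1}\cdot v_mkv_{m+1},\\
kzkz&=kv_{m-1}k\cdot v_mkv_{m+1}.
\end{align*}
So, of the three statements (i), ``$k$ braids with $v_{m+1}$'' and ``$k$ braids with $v_{m-1}$'', any two imply the third. Since $k$ braids with $v_0=i$ and $v_1=j$, induction in both directions shows that (i) implies (iii). The case $m=0$ shows that (i) holds if and only if $k$ braids with $v_{-1}=iji^{-1}$. In particular, (iii) implies (i). Conjugating by $i^{-1}$, and using $i^{-1}ki=kik^{-1}$, we see that (i) is equivalent to (ii).
\end{proof}

\begin{lemma}\label{lem:pi}
There is a homomorphism $\pi\colon H_T\to\Br(\CC^*)$ with $\pi(s_e)=\sigma_e$.
\end{lemma}

\begin{proof}
Relations (R1) and (R2) hold by (F1). In (R3), the bypass $i*j$ is disjoint from $k$, and similarly for the cyclic shifts of $(i,j,k)$. In (R6), the arc $(j*k)*l$ is disjoint from $i$. In (R5), the arc $k*i$ meets $j$ only in one endpoint. These three relations therefore hold by (F1) and parts (a), (b) and (c) of Lemma~\ref{lem:words}, respectively.
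\end{proof}

\section{Presentations of \texorpdfstring{$B(d,d,n)$}{B(d,d,n)} by half-twists}\label{s:main}

\subsection{Trees.}

\begin{lemma}[Sergiescu]\label{lem:tree}
Let $F$ be a tree embedded in a disk $U$, with vertex set $P\cap U$. Let $H_F$ be the group with a generator $s_e$ for each edge and the relations \textup{(R1)--(R3)}. Then $s_e\mapsto\sigma_e$ defines an isomorphism $H_F\to\Br(U)$.
\end{lemma}

\begin{proof}
The map is a homomorphism, as in Lemma~\ref{lem:pi}. We construct its inverse by induction on the number of vertices. The case of at most two vertices is clear.

Let $a$ be an edge joining a leaf $q$ to a vertex $p$, and let $e_1,\dots,e_k$ be the other edges at $p$, in anticlockwise order from $a$. Slit $U$ along a ray from $q$ to the boundary of $U$ which meets $F$ only in $q$. This leaves a disk $U'$, and $W=U'\setminus a$ is again a disk. By induction, there is a homomorphism $f\colon\Br(U')\to H_F$ with $f(\sigma_e)=s_e$ for all $e\neq a$.

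The edges not containing $p$, together with the bypasses $e_i*e_{i+1}$, form a tree in $W$ with vertex set $P\cap W$. By induction, their half-twists generate $\Br(W)$. Their images under $f$ commute with $s_a$, by (R1) for the edges, and by (R3) and Lemma~\ref{lem:words}(a) for the bypasses. So $s_a$ commutes with the image of $\Br(W)$.

Extend $a,e_1$ to a chain $a,e_1,c_3,c_4,\dots$ in $U$, with the $c_i$ in $W$. Then $s_a,s_{e_1},f(\sigma_{c_3}),f(\sigma_{c_4}),\dots$ satisfy Artin's relations. By (F2) for $U$ and $U'$, the map $f$ extends to $\Br(U)$ with $f(\sigma_a)=s_a$. The two composites fix the generators $s_e$ and the half-twists along the chain, respectively, so $f$ is the required inverse.
\end{proof}

\subsection{Restoring the missing edge.}

\begin{setup}\label{setup}
See Figure~\ref{fig:setup}. Put $a=a_r$, and suppose that it runs clockwise from $p$ to $q$. If $r\geq3$, put $x=a_{r-1}$. If $r=2$ and $n\geq3$, number the cycle so that $p$ has a third edge, and let $x$ be such an edge. If $n=2$, all mention of $x$ is to be ignored.

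Let $b=a_1*a_2*\dots*a_{r-1}$ be the arc from $q$ to $p$ which runs just inside the cycle; its isotopy class does not depend on the bracketing. For $r=2$, this means that $b=a_1$. Then $a\cup b$ bounds a bigon enclosing $0$ and no vertex, and $x,b,a$ occur in this anticlockwise order at $p$.

Choose a ray $\lambda$ from $0$ to infinity which meets $D_T\cup b$ only in one interior point of $a$. Put $U=\CC\setminus\lambda$, and obtain $W$ from $U$ by removing the closed bigon. Both $U$ and $W$ are disks, and $P\cap W=P\setminus\{p,q\}$.

Let $g$ join $0$ to $q$ inside the bigon. Extend $g$, $c_2=b$, $c_3=x$ to a chain for $P\cup\{0\}$ by arcs $c_4,\dots,c_n$ in $W$. We use this chain in Section~\ref{s:orbifold}, so that $s=\sigma_g^2$ and $t_i=\sigma_{c_i}$.
\end{setup}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\coordinate (p) at (-1.3,1); \coordinate (q) at (1.3,1);
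\coordinate (v1) at (1.3,-1.3); \coordinate (v2) at (-1.3,-1.3);
\coordinate (e1) at (-2.7,1.4); \coordinate (e2) at (2.7,1.4);
\fill[gray!15] (q) .. controls (1,-1.5) and (-1,-1.5) .. (p) -- cycle;
\draw (q) .. controls (1,-1.5) and (-1,-1.5) .. (p);
\draw[very thick] (p)--(q)--(v1)--(v2)--cycle;
\draw[very thick] (p)--(e1) (q)--(e2);
\draw (0,0)--(q);
\draw[dashed] (0,0)--(0,1.9) node[right] {$\lambda$};
\draw[thick,dotted] (e1) .. controls (-2,0.7) and (-2,-0.4) .. (v2);
\draw[thick,dotted] (e2) .. controls (2,0.7) and (2,-0.4) .. (v1);
\foreach \v in {p,q,v1,v2,e1,e2} \fill (\v) circle (2pt);
\filldraw[fill=white] (0,0) circle (2pt);
\node[above] at (p) {$p$}; \node[above] at (q) {$q$};
\node[left] at (0,0) {$0$}; \node[above] at (-0.6,1) {$a$};
\node at (0,-0.62) {$b$}; \node at (0.45,0.6) {$g$};
\node at (-1.53,0.2) {$x$}; \node at (1.6,0.2) {$a_1$};
\node[below] at (0,-1.3) {$a_2$};
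\end{scope}
\begin{scope}[xshift=6.2cm]
\filldraw[fill=gray!15,very thick] (0,0) circle (1);
\draw[very thick] (-1,0)--(-2.4,0) (1,0)--(2.4,0);
\draw (0,0)--(1,0);
\draw[dashed] (0,0)--(0,1.9) node[right] {$\lambda$};
\draw[thick,dotted] (-2.4,0) .. controls (-1,-2) and (1,-2) .. (2.4,0);
\foreach \t in {-2.4,-1,1,2.4} \fill (\t,0) circle (2pt);
\filldraw[fill=white] (0,0) circle (2pt);
\node[above left] at (-1,0) {$p$}; \node[above right] at (1,0) {$q$};
\node[left] at (0,0) {$0$}; \node at (-0.7,1) {$a$};
\node at (0,-0.72) {$b$}; \node[above] at (0.5,0) {$g$};
\node[above] at (-1.9,0) {$x$};
\end{scope}
\end{tikzpicture}
\caption{Setup~\ref{setup} for $r=4$ and $r=2$. The graph $D_T$ is bold and the bigon is shaded. The dotted arcs are the bypasses used in Step~1 of Proposition~\ref{prop:main}.}
\label{fig:setup}
\end{figure}

Up to an orientation-preserving homeomorphism, $a$ and $b$ are the upper and lower halves of the unit circle, and $g=[0,1]$. Then $g*b$ is isotopic to $[-1,0]$, and $g*(g*b)$ is isotopic to $a$. By (F1), $\sigma_a=\sigma_g^2\sigma_b\sigma_g^{-2}$. In the notation of Lemma~\ref{lem:semidirect}, we therefore have
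\begin{equation}\label{eq:ab}
\sigma_b=u_0,\qquad\sigma_a=u_1.
\end{equation}
Write $\sigma_j$ for $\sigma_{a_j}$, and put $v=\sigma_2\cdots\sigma_{r-1}$. Applying (F1) to the two extreme bracketings of $b$ gives the following identities in $\Br(U)$:
\begin{equation}\label{eq:chord}
\sigma_b=v^{-1}\sigma_1v=(\sigma_1v)\,\sigma_{r-1}\,(\sigma_1v)^{-1}.
\end{equation}

\begin{proposition}\label{prop:main}
The homomorphism $\pi$ is an isomorphism from $H_T$ onto the subgroup $L$ of $\AAA(B_n)=\Br(\CC^*)$.
\end{proposition}

\begin{proof}
Deleting $a$ from $D_T$ leaves a tree in $U$. By Lemma~\ref{lem:tree}, there is a homomorphism $f_0\colon\Br(U)\to H_T$ with $f_0(\sigma_e)=s_e$ for each edge $e\neq a$, and $\pi f_0$ is the natural map to $\Br(\CC^*)$. For any arc $c$ in $U$, write $s_c=f_0(\sigma_c)$.

\emph{Step 1: $s_a$ commutes with the image of $\Br(W)$.}
List the edges at $p$ which lie outside the closed bigon, in anticlockwise order from $a$. List those at $q$ in anticlockwise order from $b$. Consider the following arcs in $W$:
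\begin{itemize}
\item the edges containing neither $p$ nor $q$;
\item the bypasses $e*e'$, for consecutive members $e,e'$ of either list;
\item if $r=2$ and both lists are non-empty, the arc $(j*b)*l$, where $j$ is the last edge at $p$ and $l$ is the first edge at $q$.
\end{itemize}
The arcs of the first kind form a forest with vertex set $P\cap W$. Each of its components is reached by exactly one listed edge, except that, for $r\geq3$, the last edge at $p$ and the first edge at $q$ reach the same component. The other arcs join these components in a row, so together the arcs form a tree. By Lemma~\ref{lem:tree}, their half-twists generate $\Br(W)$.

Now $s_a$ commutes with $s_c$ for each of these arcs $c$. For the first kind this is (R1). For the second it is (R3) and Lemma~\ref{lem:words}(a). For the third it is (R6), with $i=a$ and $k=b$, and Lemma~\ref{lem:words}(b).

\emph{Step 2: $s_a$ braids with $s_xs_bs_x^{-1}$.}
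If $r=2$, this follows from (R5) and Lemma~\ref{lem:words}(c). If $r\geq3$, then~\eqref{eq:chord} gives
\[
s_xs_bs_x^{-1}=h^{-1}s_{a_1}h,\qquad\text{where }h=s_{a_2}\cdots s_{a_{r-2}}.
\]
The claim follows, since $s_a$ commutes with $h$ and braids with $s_{a_1}$.

\emph{Step 3: the inverse of $\pi$.}
Define $v_m\in H_T$ by $v_0=s_b$ and $v_mv_{m+1}=s_bs_a$, so that $v_1=s_a$. We claim that $u_m\mapsto v_m$, $t_i\mapsto s_{c_i}$ defines a homomorphism $f\colon L\to H_T$. Relation (L1) holds by construction. The sequence $s_b,s_{c_3},\dots,s_{c_n}$ satisfies Artin's relations, since it comes from a chain in $U$. For $i\geq4$, the element $s_{c_i}$ also commutes with $s_a$, by Step~1, and hence with every $v_m$. The element $s_{c_3}=s_x$ braids with $s_b$ and $s_a$, and hence with every $v_m$, by Step~2 and Lemma~\ref{lem:words}(c). So (L2) holds.

The half-twists along $c_2,\dots,c_n$ generate $\Br(U)$. Hence $\Br(U)$ maps into $L$, and the composite of this map with $f$ is $f_0$. Together with~\eqref{eq:ab}, this shows that $\sigma_e\in L$ and $f(\sigma_e)=s_e$ for every edge $e$ of $D_T$. Thus $\pi$ maps into $L$, and $f\pi$ is the identity. Finally, $\pi f$ fixes the generators $u_0,u_1,t_3,\dots,t_n$ of $L$.
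\end{proof}

\subsection{The relation round the cone point.}

\begin{lemma}\label{lem:cycle}
Let $\rho=s\sigma_1\cdots\sigma_{r-1}\in\AAA(B_n)$. Then
\[
\pi(w_{j+1})=\rho^{j}s^{-d}\rho^{d-j}\quad\text{for all }j,\qquad\text{and}\qquad\pi(w_1w_2^{-1})=v\,u_{1-d}\,u_1^{-1}v^{-1}.
\]
\end{lemma}

\begin{proof}
The arc $g$ is disjoint from $a_2,\dots,a_{r-1}$, so $s$ commutes with $\sigma_2,\dots,\sigma_{r-1}$ and with $v$. Since $\sigma_1=vt_2v^{-1}$ by~\eqref{eq:chord}, it follows that $s\sigma_1s\sigma_1=\sigma_1s\sigma_1s$.

We first check that $\rho\sigma_j\rho^{-1}=\sigma_{j+1}$ for all $j$ modulo $r$. For $1\leq j\leq r-2$, this follows from Artin's relations for $\sigma_1,\dots,\sigma_{r-1}$. For $j=r-1$, equations~\eqref{eq:ab} and~\eqref{eq:chord} give $\rho\sigma_{r-1}\rho^{-1}=s\sigma_bs^{-1}=\sigma_r$. Lastly, $\sigma_r=sv^{-1}\sigma_1vs^{-1}$ and $\rho=s\sigma_1v$, so
\[
\rho\sigma_r\rho^{-1}=(s\sigma_1s)\,\sigma_1\,(s\sigma_1s)^{-1}=\sigma_1.
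\]

Cut $\pi(w_1)$ into $d$ blocks of $r-1$ factors. The first block is $s^{-1}\rho$. Each later block is obtained from the one before by lowering the subscripts by $1$, that is, by conjugating by $\rho^{-1}$. The product telescopes:
\[
\pi(w_1)=(s^{-1}\rho)(\rho^{-1}s^{-1}\rho^2)\cdots(\rho^{1-d}s^{-1}\rho^d)=s^{-d}\rho^d.
\]
Conjugating by $\rho^j$ gives the first formula. Since $\rho=vsu_0$ by~\eqref{eq:chord}, we then have
\[
\pi(w_1w_2^{-1})=s^{-d}\rho s^d\rho^{-1}=v\,(s^{1-d}u_0s^{d-1})(su_0^{-1}s^{-1})\,v^{-1},
\]
which is the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC} and of the first part of Theorem~\ref{thmB}]
By Proposition~\ref{prop:main}, $\pi$ identifies $G_{Q_T}$ with the quotient of $L$ by the relations $\pi(w_1)=\dots=\pi(w_r)$. We apply Lemma~\ref{lem:cycle}. These relations hold in $L_d\subset\AAA(B_n)/\ncl{s^d}$, where every $\pi(w_j)$ becomes $\rho^d$. Conversely, since $v\in L$, the relation $\pi(w_1)=\pi(w_2)$ implies that $u_{1-d}=u_1$. By (L1), an equation $u_{m-d}=u_m$ is equivalent to the same equation for $m+1$, so it then holds for all $m$.

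The quotient is therefore $L_d=N$. By Theorem~\ref{thmA}, $s_e\mapsto\sigma_e$ is an isomorphism from $G_{Q_T}$ onto $\gamma(N)=\beta(B(d,d,n))$.
\end{proof}

\begin{remark}
The proof applies to any connected plane graph whose only cycle has length at least $2$ and encloses $0$ and no vertex, whatever the valencies. It also shows that it is enough to impose $w_1=w_2$ in (R4), and at most one instance of each of (R5) and (R6). The group $L$ is also known as $B(\infty,\infty,n)$; see~\cite[\S4]{FM26} for its presentations from tagged triangulations.
\end{remark}

\section{Presentations of \texorpdfstring{$G(d,d,n)$}{G(d,d,n)} by reflections}\label{s:reflections}

We keep Setup~\ref{setup}, and identify $G_{Q_T}$ with $N\subset Z_n(\MO_d)$. Number the vertices of $D_T$, and lift the base point using a branch of the $d$th root on $U$. By~\eqref{eq:ab} and the proof of Proposition~\ref{prop:gamma},
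\begin{equation}\label{eq:mu}
\mu(\sigma_a)=s(p,q;\pm1),\qquad\mu(\sigma_e)=s(i,j;0)\quad\text{for each edge }e\neq a\text{ joining }i\text{ and }j.
\end{equation}

\begin{proof}[Proof of the second part of Theorem~\ref{thmB}]
The map $\mu$ sends $N$ onto $G(d,d,n)$ with kernel $\pi_1(V_0)$. By~\eqref{eq:mu}, this kernel contains every $\sigma_e^2$. We must show that these elements generate it as a normal subgroup of $N$.

By (F4), $\pi_1(V_0)$ is generated by the meridians of the hyperplanes $z_i=\omega^kz_j$. These hyperplanes are permuted transitively by $\Gamma$, and $u_0^2$ lifts to one of the meridians. Hence $\pi_1(V_0)$ is the normal closure of $u_0^2$ in $Z_n(\MO_d)=N\langle s\rangle$, which is the normal closure of all the $u_m^2$ in $N$. By (L1), we have $u_{m+2}=(u_0u_1)^{-1}u_m(u_0u_1)$. So each $u_m$ is conjugate in $N$ to $u_1=\sigma_a$ or to $u_0=v^{-1}\sigma_{a_1}v$, as required.
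\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
We have just seen that $\mu$ induces an isomorphism $G'_{Q_T}\to G(d,d,n)$. By~\eqref{eq:mu}, it has the required form for the labelling which is $\epsilon=\pm1$ on $a$ and $0$ elsewhere. Let $\delta$ be the sum of the $c(e)$ round the cycle. Since $\delta$ is coprime to $d$, we may apply the field automorphism $\omega\mapsto\omega^{\epsilon\delta}$ to all matrix entries. This is an automorphism of $G(d,d,n)$, and it gives the labelling $c'$ which is $\delta$ on $a$ and $0$ elsewhere.

Now $c-c'$ has sum zero round the only cycle of $D_T$. So there are integers $k_1,\dots,k_n$ such that $c(e)-c'(e)=k_j-k_i$ for each edge $e$ from $i$ to $j$. Conjugation by $\operatorname{diag}(\omega^{k_1},\dots,\omega^{k_n})$ is an automorphism of $G(d,d,n)$ taking $s(i,j;c'(e))$ to $s(i,j;c(e))$. Composing the three maps gives the result.
\end{proof}

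\end{document}
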